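\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Mn}{M_N}
\newcommand{\cM}{{\cal M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\hH}{\widehat{\cal H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tp}{{\sf T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A scale-invariant sum rule for the chirally-odd\\ twist-3 distribution $e^q(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contribution of $x\neq0$ to the first moment of $e^q(x)$ is studied with the
complete one-loop evolution kernel. For massless quarks, any number of colours and
an input which is regular at small $x$, it is shown to depend on the scale exactly
as the scalar charge does, although $e^q(x)$ has no closed evolution equation. The
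coefficient of $\delta(x)$, multiplied by the running quark mass, is therefore
scale invariant to all orders in the leading logarithms. At finite $N_c$ evolution
can make the integral diverge. It then remains summable, and the invariance holds
for its sum. For a massive quark at large $N_c$, the $\delta(x)$ found at one loop
disappears, in the same sense, once the leading logarithms are summed.
\end{abstract}

\section{Introduction}

The first moment of the twist-3 distribution $e^q(x)$ is the scalar charge
$\Sigma=\la N|\bar\psi_q\psi_q|N\ra/2\Mn$, which determines the pion-nucleon
sigma-term \cite{JJ}. Experiments see only $x\neq0$, so it matters how $\Sigma$ is
shared between that region and a possible term $Z\,\delta(x)$:
\begin{equation}\label{split}
\Sigma=Z+S\,,\qquad S=\int_{0+}^1dx\;e^+(x)\,,\qquad e^+\equiv e^q+e^{\bar q}\,.
\end{equation}
Efremov and Schweitzer \cite{ES} concluded from the equations of motion that
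$Z=\Sigma$ in the chiral limit. This is their ``practical'' sum rule $S=0$. It was
later recognized that the quark-gluon part of $e^q(x)$ has a $\delta(x)$ of its own
\cite{PR,MZ,HZ,BJV}. Ma and Zhang \cite{MZ} argued that all such terms cancel, so
that $Z=0$. Hatta and Zhao \cite{HZ} pointed out that this assumes the absence of
a zero mode, and that $Z$ is a non-perturbative quantity.

Any of these statements refers to a scale, and one has to ask whether it survives
evolution. Three things are known. For massless quarks and $N_c\to\infty$ the
moments of $e^q(x)$ evolve multiplicatively \cite{BBKT}, and the anomalous
dimension, continued to the first moment, is that of $\bar\psi\psi$. For a massless
quark-gluon state no $\delta(x)$ appears at first order in $\alpha_s$ \cite{MZ}.
For a massive quark one does appear at that order \cite{BK,HZ,BhM}. At finite $N_c$
the evolution involves the full quark-gluon correlator \cite{KN,BM}, and to our
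knowledge the scale dependence of $S$ and $Z$ has not been determined. There is
reason to doubt even that they exist. Belitsky and M\"uller \cite{BM} remarked that
the $1/N_c^2$ terms might dominate at small $x$, and Portela and Vladimirov
\cite{PV} found that twist-3 evolution spoils the Burkhardt-Cottingham sum rule.

In this note the scale dependence is determined for every $N_c$ and to all orders
in the leading logarithms. In Sec.~\ref{Sec:theory} it is shown that $mS$ and $mZ$
are invariant, where $m$ is the running quark mass. The reason is a cancellation
among the non-planar terms of the kernel. The integral in (\ref{split}) can indeed
diverge, and the sum rule is given in a form which covers this case.
Sec.~\ref{Sec:targets} treats the partonic targets of Refs.~\cite{MZ,BK}, and
Sec.~\ref{Sec:concl} concludes. The cancellation is worked out in
App.~\ref{App:A}, and the required estimates are proved in App.~\ref{App:B}.

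\section{The first moment of $e^q(x)$ in theory}
\label{Sec:theory}

\paragraph{Definition.}
In this section the quarks are massless and $N_c\ge2$. With $n^2=0$, $n\cdot P=1$,
gauge links understood and the conventions of Ref.~\cite{BJV}, the quark-gluon
correlator is
\begin{align}
\varphi(a,b)&=\frac1{4\Mn}\la N|\bar\psi_q((a+b)n)\,\sigma^{\mu\nu}n_\nu\,
gG_{\mu\rho}(bn)n^\rho\,\psi_q(0)|N\ra\nonumber\\
&=\int dy_1dy_2\;e^{i(ay_1+by_2)}E(y_1,y_2)\,.
\end{align}
The function $E$ is symmetric, and it vanishes unless
$|y_1|,|y_2|,|y_1-y_2|\le1$. The gluon lies between the quarks if $ab>0$. The
equations of motion give \cite{ES,BJV}
\begin{equation}\label{eom}
\hat e(\lambda)\equiv\int_{-1}^1dx\;e^{i\lambda x}e^q(x)
=\Sigma+\int_0^\lambda da\int_0^{\lambda-a}db\;\varphi(a,b)\,.
\end{equation}

\paragraph{Evolution.}
We use the variable $t=\int_{\mu_0^2}^{\mu^2}(d\mu'^2/\mu'^2)\,\alpha_s/4\pi\ge0$.
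Then $\Sigma\propto e^{3C_Ft}$ and $m\propto e^{-3C_Ft}$. In the chiral limit $m$
serves only as a name for this running factor. The one-loop evolution equation is
$\partial_t\varphi=-\bH\varphi$, with
\begin{equation}\label{kernel}
\bH=N_c\bigl(\hH_{12}+\hH_{23}-2\cH^+_{12}-2\cH^+_{23}\bigr)
-\frac1{N_c}\bigl(\hH_{13}+2\cH^-_{12}+2\cH^-_{23}\bigr)-3C_F\,.
\end{equation}
This is the massless part of Eq.~(37) of Ref.~\cite{BM}, in the notation of
Eq.~(43) of Ref.~\cite{RRV}. With $L=a+b$ and $\bar\alpha=1-\alpha$,
\begin{align}
\hH_{12}\varphi&=\int_0^1\frac{d\alpha}\alpha\bigl[2\varphi(a,b)
-\bar\alpha\,\varphi(\bar\alpha a,b)
-\bar\alpha^2\varphi(\bar\alpha a,b+\alpha a)\bigr]\,,\nonumber\\
\hH_{13}\varphi&=\int_0^1\frac{d\alpha}\alpha\bigl[2\varphi(a,b)
-\bar\alpha\,\varphi(a-\alpha L,b)-\bar\alpha\,\varphi(a,b-\alpha L)\bigr]\,,
\label{pieces}\\
\cH^\pm_{12}\varphi&=\int_0^1d\alpha\int_0^1d\beta\;
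\theta\bigl(\pm(1-\alpha-\beta)\bigr)\,\bar\beta\,
\varphi\bigl((1-\alpha-\beta)a,\,b+\beta a\bigr)\,.\nonumber
\end{align}
The kernels with index 23 follow by exchanging the roles of $a$ and $b$.

\paragraph{The input scale.}
We assume that at one scale $\mu_0$, and for some $0<\Delta<\frac12$,
\begin{equation}\label{input}
\int da\,db\;(1+a^2+b^2)^{1+\Delta}\,|\varphi(a,b)|^2<\infty\,.
\end{equation}
This holds, for instance, for every continuous and piecewise smooth $E$. It excludes
inputs with a Regge growth for which (\ref{split}) diverges from the start. No such
property is assumed at other scales. Below, $E$ always refers to $\mu_0$.

By (\ref{input}), $\varphi$ is integrable at $\mu_0$. The even part of (\ref{eom})
then tends to a constant for $\lambda\to\infty$, and this constant is $Z$. Using
$\int_0^\infty da\,e^{iay}=i/(y+i0)$ one finds $Z=\Sigma-S_0$, with
\begin{equation}\label{S0}
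S_0=-\frac12\int_{ab>0}da\,db\;\varphi(a,b)
={\cal P}\!\!\int\frac{dy_1dy_2}{y_1y_2}\,E(y_1,y_2)-\pi^2E(0,0)\,.
\end{equation}
This is the expression of Refs.~\cite{MZ,HZ,BJV}, with the prescription at the
origin made explicit. It shows why $S=0$ does not follow from (\ref{eom}). The
double integral there vanishes at $\lambda=0$, whereas $S$ is governed by
$\lambda=\infty$.

\paragraph{The result.}
Consider the Mellin moment and the truncated first moment,
\begin{equation}
\cM(\omega,t)=\int_{0+}^1dx\;x^\omega e^+(x,t)\,,\qquad
T(x_0,t)=\int_{x_0}^1dx\;e^+(x,t)\,.
\end{equation}
For the kernel (\ref{kernel}) and any input obeying (\ref{input}), the following
holds at every $t\ge0$.

\begin{itemize}
\item[(i)] The integral $\cM$ converges absolutely for $\re\omega>0$ and continues
analytically to $\re\omega>-\Delta$, $\omega\neq0$. If $\omega\to0$ with
$\re(1/\omega)$ bounded above, then $\cM=e^{3C_Ft}S_0+O(\omega)$. The choice
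$\omega=\eta^2\pm i\eta$ gives the sum rule
\begin{equation}\label{main}
\boxed{\;S(\mu)\equiv\lim_{\eta\to0}\int_{0+}^1dx\;x^{\eta^2}\cos(\eta\ln x)\;
(e^q+e^{\bar q})(x,\mu)=\frac{m(\mu_0)}{m(\mu)}\;S_0\,.\;}
\end{equation}

\item[(ii)] For $x_0\to0$, either $T=S(\mu)+O(x_0^{\Delta'})$ for all
$\Delta'<\Delta$, or $T$ is unbounded. The first case holds at $t=0$. Thus the
regulator in (\ref{main}) can be dropped whenever the ordinary integral converges.
In both cases $S(\mu)$ is the only finite limit of $\cM$ along a ray ending at
$\omega=0$.

\item[(iii)] The regulator is needed in general. If $E(0,0)\neq0$ and $t>0$, then
for $Y=\ln(1/x_0)\to\infty$
\begin{equation}\label{growth}
T(x_0,t)=\frac{\pi^2E(0,0)}{2(N_c^2+1)}\;e^{-3t/N_c}\;\frac{ct}Y\,
I_2\bigl(2\sqrt{ctY}\bigr)\bigl[1+O(Y^{-1/2})\bigr]\,,\qquad
c=2\Bigl(N_c+\frac1{N_c}\Bigr)\,,
\end{equation}
where $I_2$ is the modified Bessel function.
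\end{itemize}

Where the ordinary integral converges, $Z=\Sigma-S$ is the coefficient of
$\delta(x)$ in the usual sense. Where it diverges, that coefficient needs a
definition, and we take $Z=\Sigma-S$ with the value of $S$ singled out by (ii). In
either case
\begin{equation}\label{Zinv}
m(\mu)\,Z(\mu)=m(\mu_0)\,Z(\mu_0)\,.
\end{equation}
The next five paragraphs derive (i)--(iii).

\paragraph{An exact equation for the moments.}
Write $\la f,\varphi\ra=\int da\,db\,f\varphi$, and define
\begin{equation}
w_\omega(a,b)=\theta(ab)\,|a+b|^{-\omega}\,,\qquad
W(\omega,t)=\la w_\omega,\varphi(t)\ra\,.
\end{equation}
By (\ref{eom}), $W$ is the integral over $\lambda>0$ of $\lambda^{-\omega}$ times
$\partial_\lambda[\hat e(\lambda)+\hat e(-\lambda)]
=-2\int_0^1dx\,xe^+(x)\sin\lambda x$. Hence
\begin{equation}\label{WM}
W(\omega,t)=-2\,\Gamma(1-\omega)\cos\frac{\pi\omega}2\;\cM(\omega,t)\,.
\end{equation}
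Convergence is discussed below. In App.~\ref{App:A} the transposed kernel is
applied to $w_\omega$, with the result
\begin{equation}\label{identity}
\bH^\tp w_\omega=\gamma(\omega)\,w_\omega+\frac\omega{N_c}\,v_\omega\,.
\end{equation}
Here
\begin{align}
\gamma(\omega)&=4C_F\Psi(\omega)+\frac{N_c\,\omega}{1+\omega}-3C_F\,,&
\Psi(\omega)&=\int_0^1\frac{d\alpha}\alpha\,(1-\bar\alpha^\omega)\,,\label{gamma}\\
v_\omega(a,b)&=\theta(-ab)\,\rho^{-\omega}\,\xi\int_0^1dy\,
\frac{y^\omega(1-y)}{1-\xi y}\,,&
\rho&=\max(|a|,|b|)\,,\quad\xi=\frac{|a+b|}\rho\,.\label{v}
\end{align}
With $V=\la v_\omega,\varphi\ra$ this gives
\begin{equation}\label{Wt}
W(\omega,t)=e^{-\gamma t}\,W(\omega,0)
-\frac\omega{N_c}\int_0^tdt'\;e^{-\gamma(t-t')}\,V(\omega,t')\,.
\end{equation}
The last term couples $e^q(x)$ to configurations in which the gluon lies outside
the quark pair. It drops out for $N_c\to\infty$, and one recovers the result of
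Ref.~\cite{BBKT}. Two features of (\ref{Wt}) are decisive: $\gamma(0)=-3C_F$, and
the last term has a factor $\omega$. That factor comes from a cancellation between
$\hH_{13}$ and $\cH^-$.

As a check, $W$ and $V$ have poles at $\omega=2$ which come from $\varphi(0,0)$.
The residue of $V$ is $\frac16$ of that of $W$. For $N_c=3$ one gets
$\gamma(2)+\frac23\cdot\frac16=\frac{55}9$, the known anomalous dimension of the
lowest quark-gluon operator \cite{KN}.

\paragraph{The pole at $\omega=0$.}
The factor $\omega$ does not settle the matter, because $V$ is singular at
$\omega=0$. Only the part of $\varphi$ which is even under $(a,b)\to(-a,-b)$ enters,
and from now on $\varphi$ denotes this part. In polar coordinates let
\begin{equation}
\tilde\varphi(\omega,t;\vartheta)=\int_0^\infty dr\;r^{1-\omega}\,
\varphi(r,\vartheta;t)\,,
\end{equation}
so that $\la f,\varphi\ra=\int d\vartheta\,f\tilde\varphi$ if $f$ is homogeneous of
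degree $-\omega$. Let $\|\cdot\|$ be the $L^2$ norm on the unit circle. By
(\ref{input}) and Plancherel's theorem, $\tilde\varphi(\omega,0)$ is analytic in the
strip $-\Delta<\re\omega<1$. Its norm is bounded, and square integrable along
vertical lines, uniformly in closed substrips.

On such functions $f$ the operator $-\bH^\tp$ has a simple pole at $\omega=0$. The
residue maps $f$ to the constant $c\,u[f]$, where
\begin{equation}\label{u}
u[f]\equiv\int d\vartheta\,f(\vartheta)\,u(\vartheta)
=2\int_0^1d\xi\;\xi\,f(1,\xi-1)\,,\qquad u[1]=1\,,
\end{equation}
with $f$ even, symmetric and extended from the circle with degree zero.
App.~\ref{App:B} proves two consequences. First, $\tilde\varphi(\omega,t)$ is
analytic in the same strip except at $\omega=0$, and
\begin{equation}\label{bound}
\|\tilde\varphi(\omega,t)\|\le C\,\max\bigl(1,|e^{ct/\omega}|\bigr)\,
\|\tilde\varphi(\omega,0)\|
\end{equation}
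in closed substrips. Second, for $\omega\to0$ with $|\arg\omega|\le\pi/3$,
\begin{equation}\label{leading}
\tilde\varphi(\omega,t)=e^{t(c/\omega-3/N_c)}
\bigl[4\pi^2E(0,0)\,u+O(\omega)\bigr]+O(1)
\end{equation}
in norm. Both estimates are uniform for $t$ in bounded intervals.

\paragraph{Derivation of the sum rule.}
By (\ref{bound}), $W$ is square integrable on the line $\re\omega=\frac12$. Hence
$xe^+(x)$ is square integrable, and on that line (\ref{WM}) is the
Mellin-Plancherel formula for the sine transform. The reciprocal of the factor in
(\ref{WM}) is analytic and bounded for $|\re\omega|\le\frac12$, so there $\cM$
inherits the analyticity and the bounds of $W$. In particular it is square
integrable on the lines $0<\re\omega\le\frac12$, locally uniformly in $\re\omega$.
Therefore $x^{1+\sigma}e^+\in L^2(dx/x)$ for every $\sigma>0$, and absolute
convergence follows from the Cauchy-Schwarz inequality.

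Now let $\omega\to0$ with $\re(1/\omega)$ bounded above. By (\ref{bound}), $V$ stays
bounded for $0\le t'\le t$, so the last term of (\ref{Wt}) is $O(\omega)$. The first
term is $e^{3C_Ft}W(0,0)+O(\omega)$, and $W(0,0)=-2S_0$. This proves (i).

\paragraph{When the integral converges.}
We write $T$ as the inverse Mellin transform of $\cM/\omega$ on
$\re\omega=\frac12$ and move the contour to $\re\omega=-\Delta'$. The bounds just
established allow this, and give
\begin{equation}\label{contour}
T(x_0,t)=\oint\frac{d\omega}{2\pi i\,\omega}\;e^{\omega Y}\cM(\omega,t)
+O(x_0^{\Delta'})\,,
\end{equation}
where the contour encircles $\omega=0$. As a function of $1/\omega$, $\cM$ is of
exponential type near infinity and bounded in the left half-plane. Suppose it is
also bounded on one ray in the open right half-plane. That ray cuts the half-plane
into two sectors of opening less than $\pi$. By the Phragm\'en-Lindel\"of theorem
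$\cM$ is bounded in both, so its singularity at $\omega=0$ is removable. Then
$\cM(0,t)=S$ by (i), and (\ref{contour}) gives $T=S+O(x_0^{\Delta'})$.

If $T$ is bounded, then $\cM=\omega\int_0^\infty dY\,e^{-\omega Y}T$ is bounded for
$\omega>0$, so this case applies. Along all rays with $\re\omega\le0$ the limit is
$S$ by (i). This proves (ii).

\paragraph{When the integral diverges.}
Expanding the denominator in (\ref{v}) one finds
\begin{equation}
u[v_0]=\sum_{k\ge0}\frac2{(k+1)(k+2)(k+3)}=\frac12\,.
\end{equation}
We insert (\ref{leading}) into (\ref{Wt}). The integral over $t'$ supplies a factor
$\omega/c$, so that for $|\arg\omega|\le\pi/3$
\begin{equation}\label{Msing}
\cM(\omega,t)=\omega^2\,e^{t(c/\omega-3/N_c)}
\Bigl[\frac{\pi^2E(0,0)}{cN_c}+O(\omega)\Bigr]+O(1)\,.
\end{equation}
In (\ref{contour}) take the circle $|\omega|=\sqrt{ct/Y}$. On it
$|e^{\omega Y+ct/\omega}|=\exp(2\sqrt{ctY}\cos\arg\omega)$. The $O(1)$ term and, by
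(\ref{bound}), the arc $|\arg\omega|>\pi/3$ contribute $O(e^{\sqrt{ctY}})$. The
leading term gives the Bessel function in (\ref{growth}), and the $O(\omega)$ term
gives the stated relative error. This proves (iii).

Growth of this form is familiar at twist 2 \cite{DeR}. Related small-$x$ results
are the singularity at spin zero in chirally odd exchange \cite{KMSS}, and the
double-logarithmic asymptotics of quark-gluon correlators at zero gluon momentum
\cite{Zhou}.

\paragraph{Conclusions from the sum rule.}
The fraction $S/\Sigma$ of the scalar charge which resides at $x\neq0$ does not
depend on the scale. The sum rule of Ref.~\cite{ES}, read in the sense of
(\ref{main}), holds at all scales if the single number (\ref{S0}) vanishes, and
otherwise at none. The same is true of the statement $Z=0$, with the condition
$S_0=\Sigma$. Read as an ordinary integral, the sum rule of Ref.~\cite{ES} is not
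stable. An input with $S_0=0$ and $E(0,0)\ne0$ satisfies it at $\mu_0$, and makes
the integral diverge at every higher scale.

The invariance cannot be seen order by order in $t$. At first order it follows
directly from (\ref{Wt}). But at $t=0$ one has
$\partial_tV=2\pi^2cE(0,0)/\omega+O(1)$. At second order the limit of $\cM$ for
$\omega\to0$ therefore exceeds the value (\ref{main}) by
$(1+N_c^{-2})\,\pi^2E(0,0)\,t^2$. A calculation at this order would report that
evolution generates a $\delta(x)$. The excess is the $t^2$ term of
$\omega^2e^{ct/\omega}$ in (\ref{Msing}), and the whole of that expression vanishes
in the limit taken in (\ref{main}).

\section{The first moment for partonic targets}
\label{Sec:targets}

\paragraph{Massless quark-gluon state.}
Ma and Zhang \cite{MZ} considered the interference of a quark with a quark-gluon
pair. They found $S=\Sigma\neq0$ at tree level and at one loop. Average their state
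over the parton momenta with a smooth weight supported away from zero momentum.
The tree-level correlator then obeys (\ref{input}), and $S_0=\Sigma$ by linearity.
Eq.~(\ref{Zinv}) now gives $Z=0$ to all orders in the leading logarithms and for
any $N_c$. For this target the whole scalar charge is recovered from $x\neq0$.

\paragraph{Massive quark.}
For a quark target, with $\Mn=m(\mu_0)$, the logarithmic one-loop term is
\cite{BK,HZ}
\begin{equation}\label{oneloop}
e^q(x)=\delta(1-x)+2C_Ft\Bigl[\frac2{(1-x)_+}+\frac12\,\delta(1-x)+\delta(x)\Bigr]\,.
\end{equation}
This has often been taken as evidence for a $\delta(x)$ in QCD \cite{ES,HZ}. We
sum the higher orders for a flavour non-singlet combination at large $N_c$, where
$2C_F=N_c$ and the evolution closes \cite{BBKT,BM}.

Let $\cM_m=(m/\Mn)\int_0^1dx\,x^{\omega-1}(f_1^q+f_1^{\bar q})$ be the moment of the
mass term in $e^+$. The pure twist-3 part $\cM-\cM_m$ evolves with
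$\gamma(\omega)$, apart from a source linear in $\cM_m$. That part vanishes for a
quark at $t=0$, so the source can be read off from (\ref{oneloop}) at $x>0$:
$\partial_t\cM=-\gamma\,(\cM-\cM_m)+C_F(1-4\Psi)\cM_m$. Together with the evolution
of $mf_1^q$ this gives
\begin{equation}
\partial_t\cM=-\gamma\cM-\frac{N_c}{1+\omega}\,\cM_m\,,\qquad
\partial_t\cM_m=-\gamma_m\cM_m\,,\qquad
\gamma_m=N_c\Bigl[2\Psi-\frac1{\omega(1+\omega)}\Bigr]\,.
\end{equation}
Since $\gamma-\gamma_m=N_c(2-3\omega-\omega^2)/[2\omega(1+\omega)]$, the solution is
\begin{equation}\label{massive}
\cM(\omega,t)=e^{-\gamma t}\cM(\omega,0)
-\frac{2\omega\,\bigl(e^{-\gamma_mt}-e^{-\gamma t}\bigr)}{2-3\omega-\omega^2}\;
\cM_m(\omega,0)\,.
\end{equation}
If the input moments are regular at $\omega=0$, the second term is $O(\omega)$ for
$\re(1/\omega)$ bounded above. So $mS$ and $mZ$ are again invariant. For the quark
target $\cM=\cM_m=\Sigma=1$ at $t=0$. Hence $S=\Sigma$ and $Z=0$ at all scales.

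There is no conflict with (\ref{oneloop}). Keeping the most singular piece at each
order in $t$, the second term of (\ref{massive}) is
\begin{equation}
-\omega\bigl(e^{N_ct/\omega}-1\bigr)=-N_ct-\frac{(N_ct)^2}{2\omega}-\dots
\end{equation}
The first term is the deficit which the $\delta(x)$ in (\ref{oneloop}) makes up. The
second is a tail $-(N_ct)^2/2x$ in $e^+(x)$, and the higher ones add powers of
$\ln x$. The tails together contribute $+N_ct$ to the limit (\ref{main}), and no
deficit is left.

\section{Conclusions}
\label{Sec:concl}

Under one-loop evolution the division of the scalar charge between $x=0$ and
$x\neq0$ is independent of the scale. In the chiral limit this has been shown for
any $N_c$, with the full mixing of quark-gluon operators, and for every input
obeying (\ref{input}). The sum rule (\ref{main}) takes the place of the vanishing
first moment proposed in Ref.~\cite{ES}. It reduces to the ordinary integral
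whenever that converges, and it stays valid when evolution makes the integral
diverge. A value of $S/\Sigma$ obtained at a low scale, from such an input, can
thus be carried unchanged to the scale of an experiment. A test would still need
an extrapolation to small $x$.

The result does not fix $Z$ for the nucleon, which remains a non-perturbative
question. Quark masses have been included only for non-singlet combinations at
large $N_c$. Higher-loop kernels may be more singular at $\omega=0$, and nothing is
claimed about them.

\appendix
\section{The action of the kernel on $w_\omega$}
\label{App:A}

\paragraph{The transposed kernels.}
Let $f$ be even, symmetric and homogeneous of degree $-\omega$, with
$\re\omega>0$. A change of variables in $\la f,\cH\varphi\ra$ turns (\ref{pieces})
into
\begin{align}
\hH_{12}^\tp f&=\int_0^1\frac{d\alpha}\alpha\bigl[2f(a,b)-f(a/\bar\alpha,b)
-\bar\alpha f(a/\bar\alpha,L-a/\bar\alpha)\bigr]\,,\nonumber\\
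\hH_{13}^\tp f&=\int_0^1\frac{d\alpha}\alpha\bigl[2f(a,b)-f(L/\bar\alpha-b,b)
-f(a,L/\bar\alpha-a)\bigr]\,,\label{hatT}\\
\cH_{12}^{+\tp}f&=\int_0^\infty\!dp\,dp'\;\frac{a+p}{A^3}\,f(A,b-p')\,,\qquad
\cH_{12}^{-\tp}f=\int_0^\infty\!dp\,dp'\;\frac p{A^3}\,f(-A,L+p')\,.\label{pmT}
\end{align}
In (\ref{pmT}), $a>0$ and $A=a+p+p'$. The substitutions are
$(p,p')=(\alpha,\beta)A$ for $\cH^+$ and $(p,p')=(\bar\beta,\bar\alpha)A$ for
$\cH^-$. The case $a<0$ follows by reflection. By symmetry it suffices to verify
(\ref{identity}) in two regions.

\paragraph{Gluon between the quarks.}
Let $a,b>0$. Then $\cH^{-\tp}w_\omega=0$ and
$\hH_{13}^\tp w_\omega=2\Psi L^{-\omega}$. In the second term of $\hH_{12}^\tp$ put
$a/\bar\alpha=a+p$. The third term is present only for $\alpha<b/L$. In
$\cH_{12}^{+\tp}$ integrate over $p'<b$. This gives
\begin{align}
\hH_{12}^\tp w_\omega&=\int_0^\infty dp\Bigl(\frac1p-\frac1{a+p}\Bigr)
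\bigl[L^{-\omega}-(L+p)^{-\omega}\bigr]
+L^{-\omega}\Bigl(\ln\frac Lb+\frac bL\Bigr)\,,\nonumber\\
2\cH_{12}^{+\tp}w_\omega&=\int_0^\infty dp
\Bigl(\frac1{a+p}-\frac1{L+p}+\frac b{(L+p)^2}\Bigr)(L+p)^{-\omega}\,,
\end{align}
and therefore
\begin{equation}
(\hH_{12}-2\cH^+_{12})^\tp w_\omega
=L^{-\omega}\Bigl[\Psi(\omega)+\ln\frac ab+\frac bL\,\frac\omega{1+\omega}\Bigr]\,.
\end{equation}
When the terms with index 23 are added the logarithm cancels. Eq.~(\ref{kernel})
then yields $\gamma(\omega)L^{-\omega}$.

\paragraph{Gluon outside the quarks.}
Let $a>0$ and $L=-r<0$, so that $\rho=a+r$ and $\xi=r/\rho$. The terms proportional
to $N_c$, as well as $\cH_{23}^{-\tp}$ and the third term of $\hH_{13}^\tp$, sample
$w_\omega$ only where it vanishes. Two contributions remain. In $\hH_{13}^\tp$ put
$\ell=r/\bar\alpha$. In $\cH_{12}^{-\tp}$ put $\ell=\rho+p$ and integrate over
$p'<r$. Then
\begin{align}
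\hH_{13}^\tp w_\omega&=\int_\rho^\infty d\ell\;\ell^{-\omega}
\Bigl[\frac1\ell-\frac1{\ell-r}\Bigr]\,,\nonumber\\
2\cH_{12}^{-\tp}w_\omega&=\int_\rho^\infty d\ell\;\ell^{-\omega}
\Bigl[\frac1{\ell-r}-\frac1\ell+\frac\rho{\ell^2}-\frac a{(\ell-r)^2}\Bigr]\,.
\end{align}
The sum of the two brackets is the derivative of a function which vanishes at both
ends of the range:
\begin{equation}
(\hH_{13}+2\cH^-_{12})^\tp w_\omega
=-\int_\rho^\infty d\ell\;\ell^{-\omega}\,\frac d{d\ell}\,
\frac{r(\ell-\rho)}{\ell(\ell-r)}=-\omega\,v_\omega\,.
\end{equation}
The last step is an integration by parts followed by $\ell=\rho/y$. This proves
(\ref{identity}).

\section{Bounds on the evolution operator}
\label{App:B}

We identify $f$ with its restriction to the unit circle, and write
$\omega=\sigma+i\nu$, with $\sigma$ in a compact subset of $(-\frac12,1)$. In the
kernels $\hH$ we put $\bar\alpha=e^{-s}$ and impose a cutoff $s>\epsilon$. The
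resulting kernel $\bH_\epsilon$ is a bounded operator for $\omega\ne0$. All
constants below are independent of $\epsilon$, and the cutoff is removed at the end.

\paragraph{The kernels $\hH$.}
By (\ref{hatT}) these consist of six terms of the form
\begin{equation}\label{sixterms}
\int_\epsilon^\infty\frac{ds}{e^s-1}\,\bigl[1-e^{-js}R_{XX'}(s)\bigr]\,,\qquad
j=0\mbox{ or }1\,.
\end{equation}
Here $X\neq X'$ are two of the linear forms $a,b,L$, and
$R_{XX'}(s)f=f\circ\Lambda_s$, where the linear map $\Lambda_s$ multiplies $X$ by
$e^s$ and keeps $X'$ fixed. Since $\det\Lambda_s=e^s$, the operators
$e^{s/2}R_{XX'}(s)$ form a unitary group $e^{isQ_{XX'}}$ on functions of degree
$-1-i\nu$. The product $R_{XX'}R_{X'X}$ is a dilatation, so
\begin{equation}\label{QQ}
Q_{XX'}+Q_{X'X}=-\nu\,.
\end{equation}
On functions of degree $-\omega$ one has
$R=e^{-s/2}|\Lambda_s\hat z|^{1-\sigma}e^{isQ}$, where $\hat z$ is the point on the
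circle. Hence $\|R\|\le Ce^{(1/2-\sigma)s}$, and $\|R-e^{isQ}\|\le Cs$ for $s\le1$,
uniformly in $\nu$. Up to a uniformly bounded operator, (\ref{sixterms}) is thus
\begin{equation}\label{log}
\int_\epsilon^1\frac{ds}s\,(1-e^{isQ})=l(Q)+O(1)\,,\qquad
l(Q)=\ln\bigl(1+\min(|Q|,1/\epsilon)\bigr)\,.
\end{equation}
The function $l$ is subadditive. So (\ref{QQ}) implies
$l(Q_{ab})+l(Q_{ba})\ge l(\nu)$ and $l(Q_{La})\le l(Q_{aL})+l(\nu)$, and likewise
with $a$ replaced by $b$. The kernels $\hH$ therefore contribute $D+O(1)$ to
$\bH_\epsilon^\tp$, where $D$ is self-adjoint and
\begin{align}
D&=N_c\bigl[l(Q_{ab})+l(Q_{ba})+l(Q_{aL})+l(Q_{bL})\bigr]
-\frac1{N_c}\bigl[l(Q_{La})+l(Q_{Lb})\bigr]\nonumber\\
&\ge(N_c-2/N_c)\,l(\nu)\ge0\,.
\end{align}
If $f$ has bounded variation and $\nu$ is bounded, then
$\|(1-e^{isQ})f\|=O(s^{1/2})$. By (\ref{log}), $\|Df\|$ is then bounded uniformly
in $\epsilon$.

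\paragraph{The kernels $\cH^\pm$.}
For even $f$, Eq.~(\ref{pmT}) can be written as
\begin{equation}\label{AB}
\cH_{12}^{\pm\tp}f=\int_a^\infty\frac{dA}{A^2}\int_{J_\pm}dB\;
\Bigl(1+\frac{B\mp b}A\Bigr)f(A,B)\,,\qquad
J_+=(L-A,\,b)\,,\quad J_-=(-b-A,\,-L)\,.
\end{equation}
In these ranges $-A\le B\mp b\le0$. We take $(a,b)$ on the unit circle and split
the integral over $A$ into three parts.

For $A<\frac14$, $|B|$ is close to 1. With $y=A/|B|$, the range of $B$ at fixed $y$
has length $O(y)$. This part is therefore at most
$C\int_{a/2}^{1/2}dy\,(|f(y,1)|+|f(y,-1)|)/y$, which is a bounded operator by
Hardy's inequality. For $\frac14<A<4$ the integral is at most $C\|f\|$.

For $A>4$ put $B=Ay$. The weight in $y$ differs from $(1+y)\,\theta(-1<y<0)$ by
$O(A^{-1/2})$ in $L^2(dy)$. The difference gives an operator which is analytic and
uniformly bounded, because $\sigma>-\frac12$. What remains is
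\begin{equation}
\frac{4^{-\omega}}\omega\int_{-1}^0dy\,(1+y)f(1,y)
=\frac{u[f]}{2\omega}+O(\|f\|)\,.
\end{equation}
All four kernels $\cH^\pm$ have this pole. Their coefficients in (\ref{kernel}) give
\begin{equation}\label{decomp}
-\bH_\epsilon^\tp=\frac c\omega\,\Pi+K(\omega)\,,\qquad\Pi f=u[f]\cdot1\,,\qquad
K=-D+O(1)\,,
\end{equation}
where $K$ is analytic in $\omega$ and $\Pi^2=\Pi$.

\paragraph{Exponentiation.}
Let $U(t)=\exp(-t\bH_\epsilon^\tp)$. Outside a neighbourhood of $\omega=0$,
$D\ge0$ gives $\|U(t)\|\le e^{Ct}$. Inside it, $K\Pi$ and $\Pi K$ are uniformly
bounded, because the functions $1$ and $u$ have bounded variation. With
$\bar\Pi=1-\Pi$ and $k=u[K1]$ we split (\ref{decomp}) into
\begin{equation}
K_0=\Bigl(\frac c\omega+k\Bigr)\Pi+\bar\Pi K\bar\Pi\,,\qquad
K_1=\Pi K\bar\Pi+\bar\Pi K\Pi=O(1)\,.
\end{equation}
The two terms of $K_0$ act in complementary subspaces, and
$\bar\Pi K\bar\Pi=-D+O(1)$. So $e^{tK_0}\Pi=e^{t(c/\omega+k)}\Pi$ and
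$e^{tK_0}\bar\Pi=O(1)$. The Dyson series in $K_1$ gives
\begin{equation}\label{Ubound}
\|U(t)\|\le C\max\bigl(1,|e^{ct/\omega}|\bigr)\,.
\end{equation}
For $|\arg\omega|\le\pi/3$ one has
$\int_0^tdt'\,|e^{ct'/\omega}|\le(2/c)|\omega e^{ct/\omega}|$. Apply first
$\bar\Pi$ and then $\Pi$ to
$U(t)=e^{tK_0}+\int_0^tdt'\,e^{(t-t')K_0}K_1U(t')$, using
$\Pi K_1=\Pi K\bar\Pi$ in the second step. The result is
\begin{equation}\label{Ulead}
\bar\Pi U(t)=O(1)+O(\omega e^{ct/\omega})\,,\qquad
\Pi U(t)=e^{t(c/\omega+k)}\Pi+O(\omega e^{ct/\omega})\,.
\end{equation}

\paragraph{The constant $k$.}
As $k$ is analytic and uniformly bounded, $k=k(0)+O(\omega)$. To find $k(0)$ for
$\epsilon\to0$, apply the kernels to $f=(a^2+b^2)^{-\omega/2}$ and drop terms which
vanish with $\omega$. One has $\hH_{12}^\tp f=\hH_{23}^\tp f=1$ and
$\hH_{13}^\tp f=0$. The weights in (\ref{AB}) integrate over $B$ to
$(A^2-a^2)/2A$ and $(A-a)^2/2A$. Hence
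\begin{equation}
\cH_{12}^{\pm\tp}f=\frac12\Bigl(\frac1\omega-\ln|a|-h-d_\pm\Bigr)\,,\qquad
d_+=\frac12\,,\quad d_-=\frac32\,,\quad
h=\int_0^1d\xi\,\xi\ln\bigl(1+(1-\xi)^2\bigr)\,.
\end{equation}
On the unit circle $u[\ln|ab|]=-2h-\frac32$. So $h$ cancels, and
\begin{equation}\label{k}
k(0)=3C_F-2N_c+2N_c\Bigl(\frac34-d_+\Bigr)+\frac2{N_c}\Bigl(\frac34-d_-\Bigr)
=-\frac3{N_c}\,.
\end{equation}

\paragraph{Removing the cutoff.}
The physical solution is the one obtained by evolving the local operators, that is,
the Taylor coefficients of $\varphi$. On the hexagon $|a|,|b|,|L|\le1$ the input
term of degree $n$ is bounded by $C/n!$, owing to the support of $E$. The kernels
preserve the degree and sample only points of this hexagon. By Markov's inequality
for the gradient of a polynomial, the norms of $\bH$ and $\bH_\epsilon$ on degree $n$,
taken with the supremum on the hexagon, are at most $C\ln(n+2)$. The evolved terms
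are thus bounded by $C(n+2)^{Ct}/n!$. It follows that
$\varphi_\epsilon(t)=e^{-t\bH_\epsilon}\varphi(0)$ tends to $\varphi(t)$ locally
uniformly.

For $0<\sigma<1$ the Mellin transform of $\varphi_\epsilon(t)$ is
$U(t)^\tp\tilde\varphi(\omega,0)$. By (\ref{Ubound}) and Plancherel's theorem,
$\int da\,db\,(a^2+b^2)^{1-\sigma}|\varphi_\epsilon|^2$ is bounded uniformly in
$\epsilon$ for each such $\sigma$. This controls large distances, so
$\tilde\varphi_\epsilon\to\tilde\varphi$ in norm for $0<\sigma<1$. By Vitali's
theorem the convergence extends to $-\Delta<\sigma<1$, $\omega\ne0$.

In the limit (\ref{Ubound}) becomes (\ref{bound}). Eqs.~(\ref{Ulead}) and (\ref{k})
become (\ref{leading}), since
$\int d\vartheta\,\tilde\varphi(\omega,0)=4\pi^2E(0,0)+O(\omega)$. Finally
$\bH_\epsilon^\tp w_\omega\to\bH^\tp w_\omega$ in norm, because $w_\omega$ has
bounded variation on the circle. This justifies (\ref{Wt}) for $0<\sigma<1$, and
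analytic continuation extends it to the rest of the strip.

\end{document}
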